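\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\X}{\mathcal{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Long-run dynamics with differential fertility:\\ ties, tangencies, and the limits of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the deterministic model of differential fertility of Dennig and Tarbush without their conditions of niceness, genericity, and well-behavedness, and with no restriction on the number or type of fixed points of the transmission function. On a compact space of capital levels, the population growth factor always converges, every limit point of the distribution of capital is a steady state, and the distribution itself converges for all but countably many exponential tilts of any fertility function. A smooth transmission function gives convergence for \emph{every} smooth fertility function if and only if it has no tangency of infinite order with the 45 degree line. Our convergence theorem extends to non-compact spaces under a single tail condition. Under the standing assumptions of Dennig and Tarbush this condition is necessary and sufficient, and we compute the limit, ties included. This answers their open question.
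\end{abstract}

\section{Introduction}

Does the distribution of capital settle down when richer and poorer parents have different numbers of children? \citet{DT} study this question in a model with two primitives, a fertility function $n$ and an increasing transmission function $\tau$. They assume that $\tau$ has finitely many fixed points, each a source ($\tau'>1$) or a sink ($\tau'<1$). Their main theorem gives convergence to an atomless or a degenerate steady state under three more conditions. \emph{Genericity} excludes ties between the best fixed points, \emph{well-behavedness} is an integrability requirement, and \emph{niceness} restricts $n$ or $n/\tau'$ at the ends of each interval cut out by the fixed points. They leave open what happens when niceness fails, as it does for open sets of primitives.

We replace these conditions by one tail condition, \emph{confinement}, which holds automatically on a compact space. We also allow infinitely many fixed points, and fixed points at which $\tau$ is tangent to the 45 degree line. Our results are as follows.

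\begin{enumerate}[leftmargin=0.8cm,label=(\roman*)]
\item Theorem \ref{thm:main} shows that the population growth factor converges to an explicit number and that the distribution approaches the set of steady states. If one fixed point outperforms the others, we identify the limit, subject at a tangency to a non-degeneracy condition. A tangency can sustain long-run inequality, and the slope of $n/\sqrt{\tau'}$ decides whether it does. If all tangencies have finite order, then the distribution converges whatever ties there may be.

\item Theorem \ref{thm:hyp} returns to finitely many sources and sinks. It gives a necessary and sufficient condition on the primitives for convergence from every positive continuous density, and a formula for the limit.

\item One might hope that convergence on a compact space needs no hypothesis at all. Theorem \ref{thm:flat} shows that this is false and finds the exact boundary. For \emph{every} smooth $\tau$ with a tangency of infinite order, some smooth fertility function makes the distribution oscillate forever.
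\end{enumerate}

We take from \citet{DT} the decomposition of the process at fixed points and the product formula for the density. The other closest work is \citet{GPP}, on a continuous-time version of the model. They find the exact threshold between atomless and degenerate limits for finitely many sources and sinks, without ties and with compactly supported initial data. In that situation, Theorem \ref{thm:main}(ii) is the discrete-time counterpart of their result. They list non-hyperbolic equilibria and ties as open problems.\footnote{When capital does not move, the model is one of pure selection. \citet{LP} resolve ties between fitness peaks in that case, and \citet{BDG} study concentration and oscillation in a related epidemic model. The linear part of our dynamics is a weighted shift operator. Spectral radii of such operators are classical \citep{AL}, but they determine neither the one-period growth factor nor the limiting distribution.} Our proofs use classical tools: bounded distortion, Fatou coordinates \citep{Mil}, Laplace's method, and the Landau--Kolmogorov inequality.

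\section{Model}

Capital takes values in a non-degenerate interval $\X\subseteq\mathbb R$. A parent with capital $x$ has $n(x)$ children, each with capital $\tau(x)$. We write $\mu_t$ for the distribution of capital in generation $t$, viewed as a probability measure. The \defn{population process} is $\mu_{t+1}=\Phi\mu_t$, where
\begin{equation}\label{eq:process}
(\Phi\mu)(A):=\frac{\int_{\tau^{-1}(A)}n\,d\mu}{\int_\X n\,d\mu}.
\end{equation}
The population growth factor is $\mathbb E_t[n]:=\int n\,d\mu_t$. A \defn{steady state} is a fixed point of $\Phi$. The process \defn{converges} if $\mu_t$ converges weakly to a probability measure on $\X$. Under the assumptions below $\Phi$ is weakly continuous, so any limit is a steady state.

Throughout, $\mu_0$ has a density $f_0$ that is \defn{admissible}, meaning continuous and positive on $\X$. It need not be bounded.

\begin{remark}
The equation of \citet{GPP}, normalized to unit mass and sampled at integer times, has the form \eqref{eq:process}. Take $\tau$ to be the time-one map of their flow and $\log n$ to be the integral of their growth rate along it.
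\end{remark}

\section{Main results}\label{sec:results}

\begin{assumption}\label{as1}
The function $n:\X\to(0,\infty)$ is bounded and $C^1$.
\end{assumption}
\begin{assumption}\label{as2}
The function $\tau:\X\to\X$ is a $C^2$ bijection with $\tau'>0$, and its set $S$ of fixed points is non-empty.
\end{assumption}

Both assumptions are in force from now on. A point $s\in S$ is a \defn{source} if $\tau'(s)>1$, a \defn{sink} if $\tau'(s)<1$, and a \defn{tangency} if $\tau'(s)=1$. If $\tau$ is $C^\infty$ near a tangency $s$, then $s$ is \defn{flat} when all derivatives of $\tau(x)-x$ vanish at $s$, and has \defn{finite order} otherwise. Define
\[
\lambda(s):=\frac{n(s)}{\max\{1,\tau'(s)\}},\qquad \Lambda:=\sup_{s\in S}\lambda(s).
\]
A fixed point $s$ is \defn{dominant} if $\lambda(s)=\Lambda$. Genericity in the sense of \citet{DT} says that exactly one fixed point is dominant.

\paragraph{Notation} Let $\rho:=\tau^{-1}$ and $q:=n/\tau'$. A superscript $[t]$ denotes $t$-fold composition, and $\delta_s$ is the unit mass at $s$. Put
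\[
N_t(y):=\prod_{i=0}^{t-1}n(\tau^{[i]}y),\qquad g_t(x):=\prod_{i=1}^{t}q(\rho^{[i]}x),\qquad u_t(x):=g_t(x)f_0(\rho^{[t]}x).
\]
The mass of generation $t$ with capital in $A$ is
\[
U_t(A):=\int_{\rho^{[t]}(A)}N_tf_0=\int_Au_t .
\]
With $Z_t:=U_t(\X)$, the density of $\mu_t$ is $f_t=u_t/Z_t$, and $\mathbb E_t[n]=Z_{t+1}/Z_t$.

A \defn{gap} is a connected component $J$ of $\X\setminus S$. Dynasties in $J$ move monotonically away from one endpoint, the \defn{origin} $\alpha(J)$, and converge to the other, the \defn{destination} $\omega(J)$. A gap is \defn{outer} if one of its endpoints is not in $\X$. A \defn{cell} of $J$ is a half-open interval between some $x\in J$ and $\tau(x)$. The iterates of a cell partition $J$. The \defn{basin} $\mathcal B(s)$ of a source or sink $s$ consists of $s$ and the adjacent gaps.

By Lemma \ref{lem:dist} below, the following limits exist and are positive and continuous:
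\begin{align*}
G_s&:=\lim_t g_t/\lambda(s)^t &&\text{on $\mathcal B(s)$, for a source $s$,}\\
H_s&:=\lim_t N_t/\lambda(s)^t &&\text{on $\mathcal B(s)$, for a sink $s$,}\\
G_J&:=\lim_t g_t/g_t(x_J) &&\text{on $J$, for a gap with $\alpha(J)\in\X$.}
\end{align*}
Here $x_J$ is an arbitrary reference point in $J$. We extend each function by zero.

\subsection{Arbitrary fixed points}\label{sec:general}

For a compact interval $B\subseteq\X$, let $U_t^B$ be the restriction of $U_t$ to $B\cap\tau^{[t]}(B)$, and let $Z_t^B$ be its total mass. It counts the people whose dynasty has stayed in $B$ since generation $0$. The process is \defn{confined} if
\[
\sup_B\ \liminf_{t\to\infty}\ Z^B_t/Z_t=1 .
\]
On a compact $\X$ this always holds.

\begin{theorem}\label{thm:main}
Suppose the process is confined.
\begin{enumerate}[leftmargin=0.9cm,label=(\roman*)]
\item A dominant fixed point exists and $\mathbb E_t[n]\to\Lambda$. The sequence $(\mu_t)$ is tight, and each of its limit points is a steady state. A limit point is carried by the dominant fixed points that are not sources and by the gaps with a dominant origin. On such a gap $J$ its density is a multiple of $G_J$.
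\item Suppose that $s$ is the only dominant fixed point.
\begin{enumerate}[label=(\alph*)]
\item If $s$ is a source, the process converges to the density proportional to $G_s$.
\item If $s$ is the origin of no gap, for instance if it is a sink, the process converges to $\delta_s$.
\item Let $s$ be a tangency with $(n/\sqrt{\tau'})'(s)\ne0$. If $n/\sqrt{\tau'}$ increases as one moves from $s$ into a gap $J$ with origin $s$, the process converges to the density proportional to $G_J$. Otherwise it converges to $\delta_s$.
\end{enumerate}
In the atomless cases $f_t$ converges in $L^1$, and locally uniformly on $\mathcal B(s)$ or $J$.
\item Suppose that $n$ and $\tau$ are $C^\infty$ near each tangency and that each tangency has finite order. Then the process converges, however many fixed points are dominant.
\end{enumerate}
\end{theorem}

Part (ii) implies that convergence is typical for every transmission function.

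\begin{corollary}\label{cor:tilt}
Let $\X$ be compact and fix $n$ and $\tau$. For all but countably many $\theta\in\mathbb R$, the process with fertility $e^{\theta x}n(x)$ converges from every admissible density, to a limit that does not depend on that density.
\end{corollary}

\subsubsection{Confinement}

\begin{proposition}\label{prop:conf}
Each of the following implies that the process is confined.
\begin{enumerate}[leftmargin=0.9cm,label=(\alph*)]
\item There is $\Lambda'<\Lambda$ such that $n\le\Lambda'$ outside a compact subset of $\X$.
\item The set $S$ is finite and has no tangencies, $f_0$ is bounded, and some $g_T$ is integrable. Moreover, for each outer gap with fixed endpoint $s$, near the other endpoint we have $q\le q(s)$ if $s$ is a source and $n\le n(s)$ if $s$ is a sink.
\end{enumerate}
\end{proposition}

The conditions on the primitives in (b) follow from well-behavedness and from niceness on the outer gaps alone. So for positive initial densities, Theorem \ref{thm:main}(ii) recovers the limits in Theorem 1 of \citet{DT}. Remark \ref{rem:zeros} deals with densities that have zeros.

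\subsection{Sources and sinks}\label{sec:hyp}

In this subsection $S$ is finite and has no tangencies, as in \citet{DT}. A gap is \defn{tied} if both of its endpoints are dominant fixed points. If no gap is tied, set
\begin{equation}\label{eq:nu0}
a_t:=\Lambda^t,\qquad \nu:=\sum_{s\text{ dominant source}}f_0(s)\,G_s(x)\,dx+\sum_{s\text{ dominant sink}}\Big(\int H_sf_0\Big)\delta_s .
\end{equation}
Otherwise, with $D_J$ any cell of $J$, set
\begin{equation}\label{eq:nu1}
a_t:=(1+t)\Lambda^t,\qquad \nu:=\sum_{J\text{ tied}}f_0(\alpha(J))\Big(\int_{D_J}G_{\alpha(J)}H_{\omega(J)}\Big)\delta_{\omega(J)} .
\end{equation}

\begin{theorem}\label{thm:hyp}
Suppose $S$ is finite and has no tangencies.
\begin{enumerate}[leftmargin=0.9cm,label=(\roman*)]
\item If the process is confined, then $0<\nu(\X)<\infty$ and $U_t/a_t\to\nu$ weakly. Hence the process converges to $\nu/\nu(\X)$.
\item The following are equivalent.
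\begin{enumerate}[label=(\alph*)]
\item The process converges from every admissible density.
\item The process is confined for every admissible density.
\item Each outer gap $J$, with fixed endpoint $s$, satisfies:
\begin{itemize}[leftmargin=1.1cm]
\item[\emph{(T1)}] $N_t(y)/a_t$ is bounded over all $t$ and all $y\in J$ farther from $s$ than $x_J$;
\item[\emph{(T2)}] if $s$ is a source, then $\int_JG_s<\infty$ when $a_t\equiv\lambda(s)^t$, and otherwise $\lambda(s)^t\int_s^{\tau^{[t]}x_J}G_s=o(a_t)$.
\end{itemize}
\end{enumerate}
If (c) fails, then $(\mu_t)$ is not tight for some admissible density.
\end{enumerate}
\end{theorem}

Ties therefore act in two ways. A tie between a source and a sink that are not adjacent can produce a limit with both an atom and a density. A tie between adjacent ones multiplies the population by a factor of order $t$ and removes the atomless part everywhere.

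\begin{remark}\label{rem:zeros}
\citet{DT} allow a bounded continuous $f_0$ to have zeros. Such an $f_0$ is a difference of multiples of bounded admissible densities, and $U_t$ and $\nu$ are linear in $f_0$. Under their hypotheses the process therefore still converges to $\nu/\nu(\X)$ whenever $\nu\ne0$. This leaves only the case in which $f_0$ vanishes at the dominant source. That case must be excluded from their theorem, whose proof cancels $f_0(s)$; \citet{GPP} describe the same effect in continuous time. For example, with $\tau(x)=2x$, $n(x)=e^{-x}$ and $f_0(x)=xe^{-x}$ on $[0,\infty)$, we have $f_t=f_0$ for all $t$, although $G_0(x)=e^{-x}$.
\end{remark}

\subsection{Flat tangencies}\label{sec:flat}

\begin{theorem}\label{thm:flat}
Let $\X$ be compact and let $\tau$ be $C^\infty$. The process converges for every $C^\infty$ fertility function and every admissible density if and only if $\tau$ has no flat tangency. If $\tau$ has a flat tangency, then for some $C^\infty$ fertility function the process converges from no admissible density.
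\end{theorem}

In particular, with smooth fertility, convergence is unconditional for every real-analytic $\tau$ other than the identity. The construction also shows that the derivative condition in Theorem \ref{thm:main}(ii)(c) cannot be dropped; see Remark \ref{rem:unique}.

\subsection{Parametric examples}

\paragraph{Example A (not nice).} On $[0,1]$ let $\tau(x)=ax/(1+(a-1)x)$ with $a>1$, and let $n(x)=(1+(a-1)x)^{-m}$. Niceness fails for every $m\in[0,2]$. We have $\lambda(0)=1/a$, $\lambda(1)=a^{-m}$ and $G_0(x)=(1-x)^{m-2}$. For $m>1$ the limit is Beta$(1,m-1)$. For $m\le1$ it is $\delta_1$, with a tied gap at $m=1$.

\paragraph{Example B (not well-behaved).} On $[0,\infty)$ let $\tau(x)=ax$ with $a>1$, and let $n(x)=((1+x)/(1+ax))^m$ with $m>0$. Fertility decreases to $a^{-m}>0$, so no $g_t$ is integrable. Here $\Lambda=1/a$ and $G_0(x)=(1+x)^{-m}$. If $m>1$, Proposition \ref{prop:conf}(a) applies, and the limit is a shifted Pareto distribution with exponent $m-1$. If $m\le1$, then (T2) fails.

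\paragraph{Example C (a tangency).} On $[0,\infty)$ let $\tau(x)=x+x^2$ and $n(x)=(1+2x)(1+x)^{m-2}e^{-x^2}$. Proposition \ref{prop:conf}(a) applies, and $(n/\sqrt{\tau'})'(0)=m-1$. With $\phi(x)=x^{m-2}e^{-x}$ we have $q=(\phi\circ\tau)/\phi$, so $G_J\propto\phi$. For $m>1$ the limit is a Gamma distribution with shape $m-1$. For $m\le1$ the function $\phi$ is not integrable, so Theorem \ref{thm:main}(i) gives the limit $\delta_0$, even though every dynasty with positive capital grows richer without bound.

\section{Discussion}

The long-run growth factor of a confined process depends only on $n$ and $\tau'$ at the fixed points. For smooth primitives on a compact space, a flat tangency is the only obstacle to convergence, and even then the distribution can only drift among steady states.

Some restrictions remain. We prove that confinement is necessary only for finitely many sources and sinks. We do not classify the limits of unconfined processes, or of initial densities that vanish at a dominant source. Finally, we keep transmission increasing, since otherwise cycles can arise even with flat fertility.

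\appendix
\section{Appendix}

The letters $M$ and $c$ denote positive constants that may change between lines. We write $x_t\asymp y_t$ if the ratio is bounded away from $0$ and $\infty$, and $x_t\sim y_t$ if it tends to $1$. By reflection, a statement about one gap needs proof only when $\alpha<\omega$.

\subsection{Proofs for Section \ref{sec:general}}

If $\alpha\in\X$ is an origin, then $\tau'(\alpha)\ge1$, so $\lambda(\alpha)=q(\alpha)$. If $\omega\in\X$ is a destination, then $\lambda(\omega)=n(\omega)$.

\begin{lemma}\label{lem:dist}
Let $J$ be a gap with origin $\alpha$ and destination $\omega$, and let $Y\subset J$ be a compact interval.
\begin{enumerate}[leftmargin=0.9cm,label=(\roman*)]
\item Suppose $\alpha\in\X$. Then $u_{t+1}/u_t\to\lambda(\alpha)$ uniformly between $\alpha$ and any point of $J$. For $h_t\in\{g_t,u_t,(\rho^{[t]})'\}$, the ratio $h_t(x)/h_t(x')$ converges uniformly on $Y^2$ to a positive limit. If $\alpha$ is a source, $g_t/\lambda(\alpha)^t$ converges locally uniformly on $J\cup\{\alpha\}$ to a positive limit.
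\item Suppose $\omega\in\X$. The same holds with $\omega$ in place of $\alpha$, $N_t$ in place of $g_t$ and $u_t$, $\tau$ in place of $\rho$, and `sink' in place of `source'.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i); the proof of (ii) is the same. The first claim follows from
\[
u_{t+1}(x)/u_t(x)=q(\rho^{[t+1]}x)\,f_0(\rho^{[t+1]}x)/f_0(\rho^{[t]}x).
\]
Finitely many cells cover $Y$, and the backward iterates of a cell are disjoint and lie in a bounded set. Hence $\sum_i|\rho^{[i]}(Y)|<\infty$. Since $\log q$ and $\log\rho'$ are locally Lipschitz and $f_0(\rho^{[t]}x)\to f_0(\alpha)$, the logarithms of the ratios converge uniformly. At a source, $|\rho^{[i]}x-\alpha|$ decays geometrically, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $B\subseteq\X$ is a non-degenerate compact interval that meets $S$, then $Z^B_{t+1}/Z^B_t\to\Lambda_B:=\max_{S\cap B}\lambda$.
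\end{lemma}

\begin{proof}
We use a rule for sums. If finitely many positive sequences have successive ratios eventually within $\epsilon$ of numbers $l_i$, then their sum has successive ratios eventually within $4\epsilon$ of $\max l_i$. Indeed, the sequences with $l_i<\max_j l_j-2\epsilon$ form a vanishing share of the sum.

Consider a gap $J=(\alpha,\omega)$ with both endpoints in $\X$, and let $l:=\max\{\lambda(\alpha),\lambda(\omega)\}$. Given a small $\epsilon>0$, choose $x\in J$ with $|n-\lambda(\omega)|\le\epsilon$ on $[x,\omega]$. Put $R_t:=U_t([x,\omega))$ and $I_t:=U_{t+1}([x,\tau x))$. Then
\[
R_{t+1}=\beta_tR_t+I_t,\qquad |\beta_t-\lambda(\omega)|\le\epsilon,\qquad I_{t+1}/I_t\to\lambda(\alpha).
\]
The sequence $y_t:=R_t/I_t$ satisfies $y_{t+1}=(\beta_ty_t+1)I_t/I_{t+1}$. By comparison with linear recursions with constant coefficients, all limit points of $1/y_t$ lie between $(\lambda(\alpha)-\lambda(\omega)-\epsilon)^+$ and $(\lambda(\alpha)-\lambda(\omega)+\epsilon)^+$. So $R_{t+1}/R_t=\beta_t+1/y_t$ is eventually within $3\epsilon$ of $l$. The successive ratios of $U_t((\alpha,x))$ tend to $\lambda(\alpha)$. As $\epsilon$ is arbitrary, the rule for sums gives $U_{t+1}(J)/U_t(J)\to l$.

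Now cut $[\min (S\cap B),\max (S\cap B)]$ at finitely many fixed points, so that each piece is the closure of a gap or has length at most $\epsilon$. A short piece $I$ is invariant, so $U_{t+1}(I)/U_t(I)$ is an average of $n$ over $I$. Also $\tau'=1$ somewhere in $I$, by the mean value theorem. That average is therefore within $M\epsilon$ of $\lambda(s)$ for every $s\in S\cap I$.

At most two pieces of $B$ remain. Each is a part $I$ of a gap, with one fixed endpoint $s$. It contributes $U_t(I)$ to $Z^B_t$ if $s$ is the origin, and $\int_IN_tf_0$ if $s$ is the destination. In both cases the successive ratios tend to $\lambda(s)$ by Lemma \ref{lem:dist}. Apply the rule for sums and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conf}]
(a) Take a non-degenerate compact interval $C$ outside which $n\le\Lambda'$. Since $\lambda\le n$, it meets $S$ and $\Lambda_C=\Lambda$. Put $z_t:=Z_t^C$. By Lemma \ref{lem:ratio} there is $\theta<1$ with $(\Lambda')^jz_{t-j}\le M\theta^jz_t$ for $0\le j\le t$. Let $B$ contain $\tau^{[i]}(C)$ for $0\le i\le L$. Orbits are monotone and cannot cross a fixed point, so the dynasties not counted in $Z_t^B$ are of three kinds.

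Those that have never visited $C$ have mass at most $(\Lambda')^t=o(z_t)$. Those that start in $C$ and end outside $B$ were last in $C$ at a time $t-j$ with $j>L$. Their mass is at most $M\sum_{L<j\le t}(\Lambda')^jz_{t-j}\le M\theta^Lz_t$. The rest start at some $y\notin B$, enter $C$ at a time $j$ through one of at most two fixed cells, and then stay in $C$. On these cells $N_k\le Mz_k$ by Lemma \ref{lem:dist}, so $N_t(y)\le M(\Lambda')^jz_{t-j}\le Mz_t$. Altogether,
\[
\limsup_t\,(1-Z_t^B/Z_t)\le M\theta^L+M\mu_0(\X\setminus B),
\]
with $M$ independent of $B$ and $L$. This can be made arbitrarily small.

(b) Lemma \ref{lem:dist} at a dominant fixed point gives $Z_t\ge c\Lambda^t$. For large $B$, only outer gaps contribute to $Z_t-Z_t^B$. Let $J$ be one, with fixed endpoint $s$. If $s$ is a sink, the hypothesis and Lemma \ref{lem:dist} give $N_t\le M\lambda(s)^t$ on $J$. The contribution of $J$ is then at most $M\Lambda^t\mu_0(J\setminus B)$. If $s$ is a source, we get $g_t\le M\lambda(s)^t$ on $J$ in the same way. For $t\ge T$ this gives $g_t=g_T\cdot(g_{t-T}\circ\rho^{[T]})\le M\Lambda^tg_T$, so the contribution is at most $M\Lambda^t\int_{J\setminus B}g_T$. Let $B$ increase to $\X$.
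\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}(i) and (ii)}

\begin{proof}[Proof of (i)]
Given $\epsilon\in(0,1)$, choose $B$ meeting $S$ with $Z_t^B\ge(1-\epsilon)Z_t$ for large $t$. For $B'\supseteq B$ we have $Z_t^{B'}\asymp Z_t^B$, so $\Lambda_{B'}=\Lambda_B$ by Lemma \ref{lem:ratio}. Hence $\Lambda=\Lambda_B$ is attained, and all limit points of $Z_{t+1}/Z_t$ lie in $[(1-\epsilon)\Lambda,\Lambda/(1-\epsilon)]$. Thus $\mathbb E_t[n]\to\Lambda$. Confinement also gives tightness. The set $\Omega$ of limit points of $(\mu_t)$ therefore satisfies $\Phi(\Omega)=\Omega$, and $\int n\,d\mu=\Lambda$ for all $\mu\in\Omega$.

Fix $\mu\in\Omega$. On $S$ we have $\Phi^{[k]}\mu=(n/\Lambda)^k\mu$. This has mass at most $1$ for every $k$, so $\mu(S\cap\{n>\Lambda\})=0$. Writing $\mu=\Phi^{[k]}\mu'$ with $\mu'\in\Omega$ gives $\mu(S\cap\{n\le\theta\Lambda\})\le\theta^k$ for every $\theta<1$ and every $k$. So $n=\Lambda$ at $\mu$-almost every point of $S$, and $\Phi\mu=\mu$ on $S$.

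Let $J$ be a gap with origin $\alpha$. If $\alpha\notin\X$, then $U_t^B(Y)=0$ for large $t$, for each compact $Y\subset J$ and each $B$. Confinement gives $\mu(J)=0$. If $\alpha\in\X$, then $f_{t+1}/f_t\to\lambda(\alpha)/\Lambda$ uniformly between $\alpha$ and any $x\in J$. When $\alpha$ is not dominant, the mass of that interval tends to zero, and again $\mu(J)=0$. When $\alpha$ is dominant, $\mu_{t+1}-\mu_t\to0$ on compact subsets of $J$, so $\Phi\mu=\mu$ on $J$. In this case $f_t/f_t(x_J)\to G_J$ locally uniformly, so $\mu$ has density a multiple of $G_J$ on $J$. There are countably many gaps, so $\Phi\mu=\mu$.

Sources are isolated in $S$, hence countable, and none carries an atom. A dominant source has $n>\Lambda$, and any other source has a neighborhood whose mass tends to zero.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mu\in\Omega$. By (i), it is carried by $s$ and the gaps with origin $s$. This proves (b). In case (a), $f_t/f_t(s)\to G_s$ locally uniformly on $\mathcal B(s)$. Along any subsequence converging to $\mu$, therefore, $f_t(s)$ tends to a constant $c$ with $\mu=cG_s\,dx$. Total mass determines $c$, so the whole sequence converges. Scheff\'e's lemma gives convergence in $L^1$.

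For (c), translate, rescale $n$, and reflect if necessary, so that $s=0$, $n(0)=\Lambda=1$, and
\[
n'(0)>\zeta:=\tau''(0)/2 .
\]
Then $n/\sqrt{\tau'}$ increases to the right. The function $\tau(x)/x$ is $C^1$ near $0$, with value $1$ and derivative $\zeta$ there. Also $1/x-1/\tau(x)\to\zeta$ as $x\to0$. Hence in a gap with origin $0$ we have $|\rho^{[k]}z|\ge c/k$ for $k\ge1$, locally uniformly in $z$.

\emph{A gap with origin $0$ on the left has no mass.} For small $x<0$ we have $n(x)\le\tau(x)/x$. For $z$ in a cell $D$ close to $0$, the product telescopes to $N_k(\rho^{[k]}z)\le z/\rho^{[k]}z\le Mk$. As $\mu$ is a steady state with growth factor $1$,
\[
\mu(D)=\int_{\rho^{[k]}(D)}N_k\,d\mu\le Mk\,\mu(\rho^{[k]}(D)).
\]
The sets $\rho^{[k]}(D)$ are disjoint and $\sum1/k=\infty$. So $\mu(D)=0$, and the gap has no mass. If no gap on the right has origin $0$, we conclude that $\mu=\delta_0$.

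\emph{If a gap $J$ on the right has origin $0$, there is no atom at $0$.} In this case $\zeta\ge0$. Choose $\gamma\in(0,1)$ so close to $1$ that $\tilde q(x):=q(x)(\tau(x)/x)^\gamma$ has $\tilde q'(0)=n'(0)-(2-\gamma)\zeta>0$. Choose $x_0\in J$ with $\tilde q$ increasing on $[0,x_0]$. Since $\tilde q(0)=1$ and $g_t(x)=(\rho^{[t]}x/x)^\gamma\prod_{i=1}^t\tilde q(\rho^{[i]}x)$, we obtain
\[
g_t(x)\le(x_0/x)^\gamma g_t(x_0)\quad(0<x\le x_0),\qquad g_t(x_0)\ge ct^{-\gamma}.
\]
Lemma \ref{lem:dist} gives $Z_t\ge cg_t(x_0)$. Thus $Z_t\ge ct^{-\gamma}$, and $\mu_t([0,\epsilon))\le M\epsilon^{1-\gamma}$ for $\epsilon\le x_0$.

If $\X$ extends to the left of $0$, choose $\xi\in(\zeta,n'(0))$ and $\delta>0$ such that
\[
1/|\tau(x)|\le1/|x|+\xi\quad\text{and}\quad n(x)\le1/(1+\xi|x|)\qquad\text{on }[-\delta,0).
\]
While the orbit of $y$ stays in $[-\delta,0)$, we have $n(\tau^{[i]}y)\le(1+\xi i|y|)/(1+\xi(i+1)|y|)$, and so $N_k(y)\le1/(1+\xi k|y|)$. Dynasties that start in $[-\delta,0)$ thus contribute $O(t^{-1}\log t)$ to $U_t^B([-\delta,0))$.

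All others enter through the cell $Y=[-\delta,\tau(-\delta))$, which may be empty. The origin of its gap is either a non-dominant fixed point or not in $\X$. In both cases $U_j^B(Y)=O(\theta^j)$ for some $\theta<1$. These dynasties contribute $O(\sum_{j\le t}\theta^j/(1+t-j))=O(1/t)$. So $U_t^B([-\delta,0))=o(Z_t)$ for every $B$, and confinement gives $\mu_t([-\delta,0))\to0$.

It follows that $\mu(\{0\})\le M\epsilon^{1-\gamma}$ for all small $\epsilon$. Hence $\mu(J)=1$, and we finish as in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tilt}]
The dominant fixed points form the set $S_\theta$ of maximizers of $\log\lambda(s)+\theta s$ on $S$. If $\theta<\theta'$, then $\max S_\theta\le\min S_{\theta'}$. So $S_\theta$ is a singleton for all but countably many $\theta$. There are countably many origins of gaps, and each is a stationary point of $e^{\theta x}n/\sqrt{\tau'}$ for exactly one $\theta$. For all remaining $\theta$, Theorem \ref{thm:main}(ii) applies.
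\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}(iii)}

We show that the masses of the relevant intervals belong to a class of sequences whose ratios cannot oscillate. A positive sequence is \defn{simple} if it is asymptotic to $c\,t^\beta e^{P(t)}$, where $\beta\in\mathbb R$ and $P$ is a finite real combination of powers $t^r$ with rational $r\in(0,1]$. It is \defn{regular} if it is simple or is asymptotic to $\log t$ times a simple sequence. The ratio of two regular sequences has a limit in $[0,\infty]$. Finite sums of regular sequences are therefore regular. Shifting the index preserves both classes.

Call a simple sequence \defn{polynomial} if $P=0$. Otherwise call it \defn{growing} or \defn{decaying}, according to the sign of the leading coefficient of $P$. If $P$ has no linear term, a growing sequence is asymptotic to $e^{\varphi(t)}$ with $\varphi$ concave on $[0,\infty)$. To see this, extend $P+\beta\log t+\log c$ to the left of a large point by its tangent line. For a decaying sequence the same holds with $\varphi$ convex.

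\begin{lemma}\label{lem:orbit}
Let $s$ be a tangency of finite order, let $\kappa\in\{\tau,\rho\}$, and suppose $x_j:=\kappa^{[j]}z\to s$ with $z\ne s$. If $h$ is positive and is $C^\infty$ near $s$, then $\prod_{j<t}h(x_j)$ is simple. Moreover $(\kappa^{[t]})'(z)\sim ct^{-1-\sigma}$ for some $\sigma>0$.
\end{lemma}

\begin{proof}
Assume $s=0<z$, so that $\kappa(x)=x-\gamma x^{p+1}+O(x^{p+2})$ with $\gamma>0$ and $p\ge1$. For $1\le i\le p$, the Taylor expansion of $\kappa(x)^{-i}-x^{-i}$ starts with $i\gamma x^{p-i}$. Solving a triangular system gives an approximate Fatou coordinate $\Psi(x)=\sum_{i=1}^pc_ix^{-i}$, with $c_p=1/(p\gamma)$ and $\Psi(\kappa x)-\Psi(x)=1+O(x^p)$. Hence $\Psi(x_j)\sim j$, so $x_j^p\sim1/(p\gamma j)$, and so $\Psi(x_j)=j+O(\log j)$.

The function $\Psi^{-1/p}$ extends to an analytic coordinate near $0$. Expanding $\log h$ in this coordinate gives
\[
\log h(x_j)=\sum_{m=0}^pd_mj^{-m/p}+O(j^{-1-1/p}\log j).
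\]
Summing over $j$ proves the first claim. For $h=\kappa'$ we have $d_m=0$ for $m<p$ and $d_p=-(p+1)/p$. This proves the second claim with $\sigma=1/p$.
\end{proof}

\begin{lemma}\label{lem:stay}
Let $b$ be simple, and let $w_k\sim ck^{-1-\sigma}$ be positive, with $\sigma>0$. Then $Q_t:=\sum_kw_kb_{t+k}/b_k$ is regular.
\end{lemma}

\begin{proof}
A linear term in $P$ factors out, so assume there is none. If $b$ is growing, concavity gives $b_{t+k}/(b_tb_k)\le M$. If $b$ is polynomial with $\beta>-\sigma$, that ratio is at most $M(1+k)^{\max\{0,-\beta\}}$. In both cases dominated convergence gives $Q_t\sim b_t\sum_kw_k/b_k$.

If $b$ is polynomial with $\beta=-\sigma$, then $Q_t\sim c\sum_{k\ge1}k^{-1}(t+k)^{-\sigma}\sim ct^{-\sigma}\log t$. If $\beta<-\sigma$, Riemann sums give $Q_t\sim ct^{-\sigma}\int_0^\infty v^{-1-\sigma}(1+1/v)^\beta dv$, and the integral is finite.

Finally, let $P\sim-\gamma t^r$ with $\gamma>0$ and $r<1$. Put $T:=t^{1/(1-r)}$, so that $t=o(T)$. The terms with $k<t$ sum to $O(e^{-ct^r})$. For $k\ge t$ we have $b_{t+k}/b_k\le M\exp(-c(k/T)^{r-1})$, and this ratio tends to $\exp(-\gamma rv^{r-1})$ when $k/T\to v>0$. So $Q_t\sim cT^{-\sigma}\int_0^\infty v^{-1-\sigma}\exp(-\gamma rv^{r-1})\,dv$.
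\end{proof}

\begin{lemma}\label{lem:conv}
If $b$ and $h$ are simple, then $Q_t:=\sum_{j=0}^tb_jh_{t-j}$ is regular.
\end{lemma}

\begin{proof}
Denote the data of the two sequences by $(\beta,P_b)$ and $(\beta',P_h)$. By symmetry assume $b=O(h)$. After multiplying both by the same geometric sequence, assume that $P_h$ has no linear term. Then $h_{t-j}/h_t\to1$ for each $j$.

\emph{Case 1: $h$ is decaying}, with $P_h\sim-\gamma t^r$. For $j\le t/2$, convexity gives
\[
h_jh_{t-j}/h_t\le Mh_j^2/h_{2j}=\exp\big(-(\gamma(2-2^r)+o(1))j^r\big),
\]
which is summable in $j$. Split the sum at $t/2$. Dominated convergence gives $Q_t/h_t\to\sum b_j+(\lim b_t/h_t)\sum h_j$.

\emph{Case 2: $h$ is polynomial.} If $b$ is decaying, the bound $h_{t-j}/h_t\le M(1+j)^{|\beta'|}$ gives $Q_t\sim h_t\sum b_j$. Otherwise $b$ is polynomial and $\beta\le\beta'$. For $\beta>-1$, Riemann sums for the Beta integral give $Q_t\sim ct^{\beta+\beta'+1}$. For $\beta\le-1$, splitting the sum at $t/2$ gives $Q_t\sim ct^{\beta'}\log t$ if $\beta=-1$, and $Q_t\sim ct^{\beta'}$ if $\beta<-1$.

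\emph{Case 3: $h$ is growing and $b$ is not.} Let $P_h\sim\gamma t^r$ and $T:=t^{1-r}$. Concavity gives $h_{t-j}/h_t\le Me^{-cj/T}$, and this ratio tends to $e^{-\gamma rv}$ when $j/T\to v\ge0$. So $Q_t/h_t\to\sum b_j$ if $b$ is summable. Otherwise $b$ is polynomial, and $Q_t/h_t$ is asymptotic to $c\log T$ if $\beta=-1$ and to $cT^{\beta+1}$ if $\beta>-1$.

\emph{Case 4: both are growing.} Neither has a linear term. Choose $L$ so that $P_b'$ and $P_h'$ decrease strictly to $0$ on $[L,\infty)$, and put $\psi_t(j):=P_b(j)+P_h(t-j)$. For large $t$, this function has a unique critical point $j_t$ in $[L,t-L]$. Both $j_t$ and $t-j_t$ tend to infinity, because $P_b'(j_t)=P_h'(t-j_t)\to0$.

Let $\Delta_t:=|\psi_t''(j_t)|^{-1/2}$. Each of $P_b''(x)$ and $P_h''(x)$ is asymptotic to some $-cx^{r-2}$ with $0<r<1$. Hence $\Delta_t\to\infty$ and $\Delta_t=o(\min\{j_t,t-j_t\})$. With $\varphi_b$ and $\varphi_h$ the concave functions described above, it follows that
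\[
\varphi_b(j_t+v\Delta_t)+\varphi_h(t-j_t-v\Delta_t)-\varphi_b(j_t)-\varphi_h(t-j_t)\to-v^2/2
\]
locally uniformly. The left side is concave in $v$, so for large $t$ it is at most $1-|v|/4$ on its whole domain. Dominated convergence gives
\[
Q_t\sim c\,\Delta_t\,j_t^\beta(t-j_t)^{\beta'}e^{\psi_t(j_t)}.
\]
The exponents in $P_b$ and $P_h$ are rational. So $j_t$, $t-j_t$, $\Delta_t$ and $\psi_t(j_t)$ are semialgebraic functions of the real variable $t$. By Puiseux's theorem, each equals a convergent series $\sum_{k\ge k_0}d_kt^{-k/m}$ for large $t$, with $m$ a positive integer. The first three are therefore asymptotic to multiples of powers of $t$. The last is $o(t)$, so it equals $P(t)+\text{const}+o(1)$ with $P$ of the required form. Thus $Q_t$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $J=(\alpha,\omega)$ be a gap, let $x\in J$, and put $D=[x,\tau x)$. Summing over the iterates of $D$ gives $U_t((\alpha,x))=A_t$ and $U_t([x,\omega))=C_t+E_t$, where
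\begin{align}
A_t&=\int_D\sum_{k\ge1}(\rho^{[k]})'(z)\,\frac{g_{t+k}(z)}{g_k(z)}\,f_0(\rho^{[t+k]}z)\,dz,\label{eq:A}\\
C_t&=\int_D\sum_{j=0}^{t-1}N_j(z)\,u_{t-j}(z)\,dz,\label{eq:C}\\
E_t&=\int_x^\omega N_tf_0=\int_D\sum_{k\ge0}f_0(\tau^{[k]}z)\,(\tau^{[k]})'(z)\,\frac{N_{t+k}(z)}{N_k(z)}\,dz.\label{eq:E}
\end{align}
We claim that $A_t$ is regular if $\alpha\in\X$, that $E_t$ is regular if $\omega\in\X$, and that $C_t$ is regular if both hold.

Fix $z\in D$. Lemmas \ref{lem:dist} and \ref{lem:orbit} show that $g_t(z)$ and $u_t(z)$ are simple if $\alpha\in\X$, and that $N_t(z)$ is simple if $\omega\in\X$. The integrand in \eqref{eq:C} is then regular by Lemma \ref{lem:conv}. In \eqref{eq:A} the last factor tends to $f_0(\alpha)$ uniformly. At a tangency, the integrands in \eqref{eq:A} and \eqref{eq:E} are therefore regular by Lemmas \ref{lem:orbit} and \ref{lem:stay}. At a source or sink $s$, they are asymptotic to $c\lambda(s)^t$ by dominated convergence.

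Now divide any of the three integrands by its value at $z=x$. By Lemma \ref{lem:dist}, applied term by term, the quotient is bounded away from $0$ and $\infty$, uniformly in $t$ and $z$. It converges for each $z$, being a ratio of regular sequences. Bounded convergence proves the claim.

Fix a non-degenerate compact interval $B$ meeting $S$. All fixed points are isolated, so $S\cap B$ is finite. A part of a gap at an end of $B$ contributes either a term of type $A_t$, or a term of type $E_t$ whose mass converges to the destination. Hence $Z_t^B$ is regular. Likewise, for each $x\notin S$, the mass $U_t^B((-\infty,x])$ is eventually a finite, possibly empty, sum of regular sequences. Its ratio to $Z_t^B$ converges, so $U_t^B/Z_t^B$ converges weakly. This measure is within $2(1-Z_t^B/Z_t)$ of $\mu_t$ in total variation norm. By confinement, $\int\phi\,d\mu_t$ is a Cauchy sequence for every bounded continuous $\phi$. Tightness completes the proof.
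\end{proof}

\subsection{Proofs for Section \ref{sec:hyp}}

\begin{proof}[Proof of Theorem \ref{thm:hyp}(i)]
A gap $J=(\alpha,\omega)$ that is not outer runs from a source to a sink. Write $G=G_\alpha$ and $H=H_\omega$. By Lemma \ref{lem:dist}, $u_t\sim\lambda(\alpha)^tf_0(\alpha)G$ uniformly on $[\alpha,\tau x]$, and $N_t\sim\lambda(\omega)^tH$ uniformly on $[x,\omega]$. The definitions give
\[
G(\tau^{[j]}z)(\tau^{[j]})'(z)=\frac{N_j(z)G(z)}{\lambda(\alpha)^j},\qquad (Hf_0)(\rho^{[k]}z)(\rho^{[k]})'(z)=\frac{u_k(z)H(z)}{\lambda(\omega)^k}.
\]
We insert these in \eqref{eq:C}, where the terms are dominated by geometric sequences.

If $\lambda(\alpha)>\lambda(\omega)$, then $C_t/\lambda(\alpha)^t\to f_0(\alpha)\int_x^\omega G<\infty$ and $E_t$ is negligible. Adding $A_t$ and using Scheff\'e's lemma, we get $u_t/\lambda(\alpha)^t\to f_0(\alpha)G$ in $L^1(J)$. If $\lambda(\alpha)<\lambda(\omega)$, then $C_t/\lambda(\omega)^t\to\int_\alpha^xHf_0<\infty$, so $U_t(J)\sim\lambda(\omega)^t\int_JHf_0$. If $\lambda(\alpha)=\lambda(\omega)$, then $U_t(J)\sim C_t\sim t\lambda(\omega)^tf_0(\alpha)\int_DGH$. In the last two cases $A_t=o(U_t(J))$ for every $x$, so the mass concentrates at $\omega$.

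Let $B$ be a compact interval that is a neighborhood of $S$ in $\X$. On an outer gap $J$ with fixed endpoint $s$, the measure $U_t^B/\lambda(s)^t$ tends to $f_0(s)G_s\,dx$ on $J\cap B$ if $s$ is a source, and to $(\int_{J\cap B}H_sf_0)\delta_s$ if $s$ is a sink. Summing over gaps gives $U_t^B/a_t\to\nu^B$, where the $\nu^B$ are finite, non-zero, and increase to $\nu$ as $B$ increases. In particular $Z_t\ge ca_t$, with or without confinement. Confinement is therefore equivalent to $\inf_B\limsup_t(Z_t-Z_t^B)/a_t=0$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}(ii)]
By (i), (b) implies (a). We write an outer gap as $J=(s,e)$ with $e=\sup\X$; the other side is symmetric. If $s$ is a source, put
\[
\mathcal E(x):=\limsup_t\frac{\lambda(s)^t}{a_t}\int_x^{\tau^{[t]}x_J}G_s .
\]
Either $a_t\equiv\lambda(s)^t$ or $\lambda(s)^t=o(a_t)$. In both cases (T2) says that $\mathcal E(x)\to0$ as $x\to e$. For each fixed $m$,
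\begin{equation}\label{eq:uG}
u_t(z)=\lambda(s)^tG_s(z)\frac{f_0(\rho^{[t]}z)}{G_s(\rho^{[t]}z)}\asymp\lambda(s)^tG_s(z)\qquad\text{for }s\le z\le\tau^{[t+m]}x_J .
\end{equation}

\emph{(c) implies (b).} If $s$ is a sink and $B$ is large, then by (T1) the gap contributes at most $Ma_t\mu_0(J\setminus B)$ to $Z_t-Z_t^B$. If $s$ is a source, it contributes $U_t((x,e))$ with $x=\max B$. Split the dynasties according to whether they start before or after $\tau^{[m]}x_J$. Then \eqref{eq:uG} and (T1) give
\[
\limsup_tU_t((x,e))/a_t\le M_m\mathcal E(x)+M\mu_0((\tau^{[m]}x_J,e)).
\]
Let $x\to e$ and then $m\to\infty$.

\emph{Tightness for every admissible density implies (c).} This proves the remaining assertions. Initial functions need not be normalized here. Call $f_0$ \emph{light} if $f_0\sup_t(N_t/a_t)$ is integrable on each outer gap that ends at a sink. On such a gap the supremum is locally bounded on $J\cup\{s\}$, so light admissible densities exist. For a light $f_0$, the proof of (i) gives $U_t(B)=O(a_t)$ for every compact $B$. Tightness then gives $Z_t=O(a_t)$, and hence $\inf_B\limsup_tU_t(\X\setminus B)/a_t=0$. Now \eqref{eq:uG} yields (T2).

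Suppose (T1) fails on $J$. We claim that for every compact interval $B$ that is a neighborhood of $S$,
\begin{equation}\label{eq:unb}
\sup\{N_t(y)/a_t:\ t\ge0,\ y\in J\setminus B,\ \tau^{[t]}y\notin B\}=\infty.
\end{equation}
Suppose not. If $s$ is a source, all $y\ge x_J$ leave $B$ within a bounded number of steps, and (T1) follows. If $s$ is a sink, then $N_k\le M\lambda(s)^k$ on $J\cap B$. Splitting an orbit at its last time $j\le t$ outside $B$ gives $N_t(y)\le Ma_j\lambda(s)^{t-j}\le Ma_t$, and (T1) follows again. This proves \eqref{eq:unb}.

Let such intervals $B_k$ exhaust $\X$. Start from a light density and add bumps inductively. After $k-1$ bumps the function is still light, so its population satisfies $Z_t\le M_ka_t$ for all $t$. Choose $\epsilon_k\le2^{-k}$ with $\epsilon_k(\sup n)^{t_i}\le2^{-k}a_{t_i}$ for all $i<k$. By \eqref{eq:unb}, choose $t_k$ and an open interval of points $y\notin B_k$ with $\tau^{[t_k]}y\notin B_k$ and $\epsilon_kN_{t_k}(y)>(M_k+1)a_{t_k}$. Add a non-negative continuous bump of mass $\epsilon_k$, compactly supported in that interval.

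The sum is locally finite, so the resulting function is continuous, positive and integrable. At time $t_k$, the descendants of bump $k$ lie outside $B_k$ and have mass above $(M_k+1)a_{t_k}$. Everyone else has mass at most $(M_k+1)a_{t_k}$. So $\mu_{t_k}(B_k)\le1/2$ for all $k$, which contradicts tightness.
\end{proof}

\subsection{Proofs for Section \ref{sec:flat}}

We use the Landau--Kolmogorov inequality on a half-line \citep{KZ}. For $0<k<m$ there is a constant $K$ such that $\|h^{(k)}\|_\infty\le K\|h\|_\infty^{1-k/m}\|h^{(m)}\|_\infty^{k/m}$ for every $C^m$ function $h$ with $h$ and $h^{(m)}$ bounded.

\begin{lemma}\label{lem:flat}
Let $\X$ be compact and let $\tau$ be $C^\infty$ with a flat tangency. Write $\mu_t^\psi$ for the process with fertility $e^\psi$ and uniform initial density. There are a non-empty class $\mathcal C\subset C^\infty(\X)$, disjoint compact intervals $O,O'$, and $c_0>0$ with the following property. For all $\psi\in\mathcal C$, all integers $r,T\ge1$ and all $\epsilon_0>0$, each of the two inequalities
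\[
\mu_t^{\tilde\psi}(O)>1-\epsilon_0,\qquad\qquad \mu_t^{\tilde\psi}(O')>c_0
\]
is achieved by some $t>T$ and some $\tilde\psi\in\mathcal C$ with $\|\tilde\psi-\psi\|_{C^r}<\epsilon_0$.
\end{lemma}

\begin{proof}
First let $\tau$ be the identity. Let $O$ and $O'$ be neighborhoods of the two endpoints of $\X$, and let $\mathcal C$ consist of the smooth $\psi\le0$ that vanish near both endpoints. Choose two short intervals, one at each endpoint, on which $\psi=0$. Obtain $\tilde\psi$ by subtracting a small non-negative smooth function that vanishes exactly on them. Then $\mu_t^{\tilde\psi}$ has density proportional to $e^{t\tilde\psi}$, and tends to the uniform distribution on the two intervals. Their ratio of lengths is arbitrary, so the lemma holds with $c_0=1/2$.

Now suppose $v(x):=\tau(x)-x$ is not identically zero. There is a flat tangency near which $v\not\equiv0$. Indeed, if $v$ vanishes near the given one, take an endpoint, interior to $\X$, of the maximal interval of fixed points containing it. We may assume that this tangency is $0$ and that $v\not\equiv0$ on $[0,\delta]$ for every $\delta>0$. Fix $d>0$ with $[0,3d]\subseteq\X$, and put $O=[0,d]$ and $O'=[2d,3d]$. Let $\mathcal C$ consist of the functions
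\[
\psi=\log\tau'+V\circ\tau-V,
\]
where $V\le0$ is smooth with compact support in $(0,d)\setminus S$. With the initial function $f_0\equiv1$, the product defining $u_t$ telescopes:
\begin{equation}\label{eq:cob}
u_t(x)=\exp\big(V(x)-V(\rho^{[t]}x)\big).
\end{equation}
Every backward orbit converges to a fixed point, so $u_t\to e^V\le1$ boundedly. The second inequality thus holds for large $t$, with $\tilde\psi=\psi$ and $c_0=d/(2|\X|)$.

For the first inequality, let $\delta\to0$ along points at which $\eta:=|v(\delta)|=\max_{[0,\delta]}|v|>0$. Put $\epsilon:=1/(4(r+1))$ and $\ell:=\eta^\epsilon$. Flatness gives $\ell=o(\delta)$. Replacing $v$ by zero to the left of $0$ gives a smooth function on $(-\infty,\delta]$. The Landau--Kolmogorov inequality with $m$ large then yields
\[
|v^{(k)}|\le M\eta^{1-\epsilon/2}\quad\text{on }[0,\delta],\qquad 0\le k\le r,
\]
with $M$ independent of $\delta$. Let $Y:=[\delta-5\ell,\delta]$. For small $\delta$, therefore, $v$ has constant sign on $Y$, with $\eta/2\le|v|\le\eta$, and $V=0$ on $Y$.

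Fix a smooth non-zero $\chi\ge0$ supported in $[-4,-1]$. Obtain $\tilde\psi\in\mathcal C$ by adding to $V$ the function
\[
W(x):=-\eta^{-1/2}\chi\big((x-\delta)/\ell\big).
\]
The difference $\tilde\psi-\psi=W\circ\tau-W$ vanishes outside $Y$ and equals $v(x)\int_0^1W'(x+\xi v(x))\,d\xi$. Its $C^r$ norm is at most $M\eta^{1-\epsilon/2}\eta^{-1/2}\ell^{-r-1}=M\eta^{1/4-\epsilon/2}$, which tends to zero.

Take $t:=\lfloor\eta^{-2/3}\rfloor$, which tends to infinity. Since $t\eta\le\eta^{1/3}=o(\ell)$, an orbit of $t$ steps that meets the support of $W$ stays in $Y$. It moves a distance between $t\eta/2$ and $t\eta$. By \eqref{eq:cob}, the new $u_t$ is unchanged outside $Y$, and so is at most $e^{\|V\|_\infty}$ there. Since $\chi'$ takes both signs, there is an interval of length $c\ell$ on which $W'$ has the sign of $v$ and $|W'|\ge c\eta^{-1/2}/\ell$. On its middle third, for small $\delta$,
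\[
W(x)-W(\rho^{[t]}x)\ge c\eta^{-1/6}/\ell\ge\eta^{-1/6}.
\]
So $U_t(Y)\ge c\eta^\epsilon\exp(\eta^{-1/6})\to\infty$, and $\mu_t^{\tilde\psi}(O)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
If there is no flat tangency, Theorem \ref{thm:main}(iii) gives convergence. Otherwise use Lemma \ref{lem:flat} to choose $\psi_k\in\mathcal C$ and times $1=t_0<t_1<\cdots$ with $\|\psi_k-\psi_{k-1}\|_{C^k}\le2^{-k}/t_{k-1}$, such that $\mu^{\psi_k}_{t_k}(O)>1-2^{-k}$ for odd $k$ and $\mu^{\psi_k}_{t_k}(O')>c_0$ for even $k\ge2$. The limit $\psi$ of the $\psi_k$ is $C^\infty$, and $t_k\|\psi-\psi_k\|_\infty\le1$.

Let $n=e^\psi$ and let $f_0$ be admissible. Then $N_{t_k}$ is within a factor $e$ of its value under $\psi_k$, and $f_0\asymp1$. The densities of $\mu_{t_k}$ and $\mu_{t_k}^{\psi_k}$ are therefore within a constant factor of each other, independently of $k$. So $\mu_{t_k}(O)\to1$ along odd $k$, while $\mu_{t_k}(O')\ge c$ along even $k$. A weak limit would give mass $1$ to $O$ and positive mass to $O'$, which is impossible.
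\end{proof}

\begin{remark}\label{rem:unique}
When $\tau$ is not the identity, the fertility function just constructed equals $\tau'$ on $S$. Take $\X=[0,1]$ and $S=\{0,1\}$, with $0$ flat and $1$ a sink. Then $0$ is the only dominant fixed point, and yet the process does not converge.
\end{remark}

\begin{thebibliography}{9}

\bibitem[Antonevich and Lebedev(1984)]{AL}
Antonevich, A.~B. and A.~V. Lebedev (1984). On spectral properties of operators with a shift. \emph{Mathematics of the USSR-Izvestiya} 23(2), 201--224.

\bibitem[Burie et~al.(2021)]{BDG}
Burie, J.-B., A.~Ducrot, and Q.~Griette (2021). Epidemic models in measure spaces: persistence, concentration and oscillations. arXiv:2107.06418.

\bibitem[Dennig and Tarbush(2025)]{DT}
Dennig, F. and B.~Tarbush (2025). Economic dynamics with differential fertility. arXiv:2503.02074.

\bibitem[Guilberteau et~al.(2023)]{GPP}
Guilberteau, J., C.~Pouchol, and N.~Pouradier Duteil (2023). Long-time behaviour of an advection-selection equation. arXiv:2301.02470.

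\bibitem[Kwong and Zettl(1992)]{KZ}
Kwong, M.~K. and A.~Zettl (1992). \emph{Norm Inequalities for Derivatives and Differences}. Lecture Notes in Mathematics 1536. Springer.

\bibitem[Lorenzi and Pouchol(2019)]{LP}
Lorenzi, T. and C.~Pouchol (2019). Asymptotic analysis of selection-mutation models in the presence of multiple fitness peaks. arXiv:1903.12421.

\bibitem[Milnor(2006)]{Mil}
Milnor, J. (2006). \emph{Dynamics in One Complex Variable}, third edition. Princeton University Press.

\end{thebibliography}
\end{document}
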